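\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Theorem}[definition]{Theorem}
\newtheorem{Proposition}[definition]{Proposition}
\newtheorem{Lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{exm}[definition]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\sse}{\subseteq}
\newcommand{\ca}{\tilde\measuredangle}
\newcommand{\LL}{\mathbb L^2}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}

\begin{document}

\title{Null distance and stability of timelike curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that lower bounds on timelike curvature are stable under Gromov-Hausdorff convergence of the null distance together with the cosmological time. We assume neither a warped product structure nor convergence of the time separation functions. The latter is shown to follow from the curvature bound, and it turns a natural open part of the limit into a globally hyperbolic Lorentzian length space. If the limit is a spacetime or a generalized cone, this is its given structure. We also obtain a precompactness theorem for spacetimes of fixed dimension with a one-sided bound on timelike sectional curvature.
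\end{abstract}

\section{Introduction}

Two facts make Gromov-Hausdorff (GH) convergence the natural topology for Riemannian comparison geometry \cite{BBI}. Lower bounds on sectional curvature pass to the limit, and together with bounds on dimension and diameter they imply precompactness.

The null distance of Sormani and Vega \cite{SV16} makes GH convergence available for spacetimes with a time function. Limits of warped products were studied in \cite{AB19,All23}. A general theory, in which the null distance converges together with the cosmological time, was initiated by Sakovich and Sormani \cite{SS24}, see also \cite{CPS25,CP26,PZ26}. Kunzinger and Steinbauer \cite{KS21} carried the null distance over to the Lorentzian length spaces of \cite{KS18} and obtained the first results on its compatibility with timelike curvature bounds. These concern generalized cones $I\times_{f_n}X_n$ whose compact fibers converge in the GH sense. A lower bound passes to the limit if $f_n\equiv1$ \cite[Thm.\ 4.21]{KS21}, or if $f_n$ converges in $C^2$ and the bound comes from the sufficient conditions on $f_n$ and $X_n$ found in \cite{AGKS} \cite[Thm.\ 4.22]{KS21}.

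A second group of convergence notions is built on the time separation function itself. For these, stability of curvature bounds is known \cite{MS24,BHNR,MoS25,Ket26}. In particular, Ketterer \cite{Ket26} has shown that for generalized cones uniform convergence of the $f_n$ suffices. These results do not apply to general null distance limits, because they take convergence of the time separations as an input. The null distance only sees the light cones and the time function, and it can converge to that of a flat spacetime while the time separations do not converge to the flat one (Example \ref{ex:lane}).

In this work we show that a lower curvature bound excludes such behavior. Let $Y_n$ be connected, globally hyperbolic, regular Lorentzian length spaces with timelike curvature (locally) bounded below by $K_n\to K$, each equipped with a time function of cosmological type. Suppose that null distances and time functions converge to a space $(Z,d,\tau)$. Our main result, Theorem \ref{th:main}, states that the time separations then converge on an open set $Z^\circ$, which is defined in terms of $d$ and $\tau$ and is dense in $\{\tau>\inf\tau\}$. The limit is a globally hyperbolic, regular Lorentzian length space with timelike curvature globally bounded below by $K$. If $Z$ is the completion of a spacetime with regular cosmological time, or of a generalized cone, then $Z^\circ$ is that space, with its own time separation (Theorem \ref{th:given}). Collapse is allowed and the dimension need not be bounded. If it is bounded, we also get a compactness theorem for chronological pasts and diamonds in smooth spacetimes (Theorem \ref{th:compact}). Earlier compactness results assume uniform total boundedness, a warped product structure, or other curvature and doubling conditions \cite{KS21,CPS25,MoS25,Ket26,CGS26}.

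The proof has two parts. The four-point condition of Beran, Kunzinger and Rott \cite{BKR} implies that the squared time separation is locally Lipschitz for the null distance, with universal constants. This gives convergent subsequences. Their limits are identified by means of the classical radar formula for proper time \cite{Syn60}, which under the curvature bound survives as an inequality. The second part is a synthetic counterpart of the theorem of Sakovich and Sormani \cite{SS23} that null distance and cosmological time determine a smooth spacetime. Other quantitative consequences of timelike sectional curvature bounds were recently obtained in \cite{GGM26}. One question about $Z^\circ$ remains open, see Remark \ref{rem:open}.
\medskip

The paper is organized as follows. Section \ref{sec:prelim} fixes the class of spaces and the notion of convergence and states the results we quote. In Section \ref{sec:null} we prove the Lipschitz estimate and the uniqueness statement. Section \ref{sec:limits} contains the main theorems, followed by examples on their sharpness.
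\medskip

We follow the conventions of \cite{KS21}. Spacetimes are smooth and connected, with signature $(-,+,\dots,+)$. Time separation functions are denoted by $\rho$ and time functions by $\tau$. The latter are continuous and strictly increasing along future directed causal curves. The model space of constant curvature $K$ is $\LL(K)$, and we set $D_K=\pi/\sqrt{-K}$ for $K<0$ and $D_K=\infty$ otherwise. We write $J(x,y)=J^+(x)\cap J^-(y)$ and $I(x,y)=I^+(x)\cap I^-(y)$.

\section{Preliminaries}\label{sec:prelim}

Lorentzian length spaces are those of \cite[Def.\ 3.22]{KS18}. A globally hyperbolic one is strongly causal, its time separation is finite and continuous, and distinct causally related points are joined by a maximal curve \cite[Thms.\ 3.26, 3.28, 3.30]{KS18}. It is \emph{regular} if maximal curves between timelike related points are timelike. Such curves can be parametrized by $\rho$-arclength. By a \emph{geodesic} we always mean a continuous curve $c$, future or past directed, such that the time separation between $c(s)$ and $c(t)$ is $|t-s|$.

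\begin{definition}\label{def:timed}
A \emph{timed Lorentzian length space} is a globally hyperbolic, regular Lorentzian length space $Y$ together with a time function $\tau$ such that
\begin{itemize}
\item[(i)] $\rho(p,q)\le\tau(q)-\tau(p)$ whenever $p\le q$;
\item[(ii)] for all $q\in Y$ and $0<s<\tau(q)-\inf\tau$ there is a point $p\ll q$ with $\rho(p,q)=\tau(q)-\tau(p)=s$.
\end{itemize}
We call such a $p$ a point \emph{at depth $s$ below $q$}. A past directed geodesic $\sigma$ with $\tau(\sigma(s))=\tau(q)-s$ and $\sigma(0)=q$ is a \emph{generator} at $q$.
\end{definition}

By (i), the geodesic from $q$ to the point $p$ in (ii) is a generator. If $\inf\tau=0$, then $\tau(q)=\sup_p\rho(p,q)$ is the cosmological time, but we also allow $\inf\tau=-\infty$. Some normalization of $\tau$ is indispensable, since the null distance is conformally invariant. There are two basic examples. The first is a spacetime whose cosmological time is \emph{regular}, i.e., finite and tending to $0$ along every past inextendible causal curve \cite[Thm.\ 1.2]{AGH98}. The second is a generalized cone $I\times_fX$ with $\tau=t$, where $I$ is open, $f>0$ is continuous and $X$ is a proper geodesic space \cite[Cor.\ 4.9, 4.11]{AGKS}. All generalized cones below are of this kind.

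Let $Y$ be connected. A \emph{zigzag} is a finite sequence $x_0,\dots,x_k$ in which consecutive points are causally related. The \emph{null distance} $\hat d(x,y)$ is the infimum of $\sum_i|\tau(x_i)-\tau(x_{i-1})|$ over all zigzags from $x$ to $y$ \cite{SV16,KS21}. It is a finite pseudometric. It has approximate midpoints, since each step of a zigzag is realized by a causal curve. The quantity
\[
\delta(x,y):=\tfrac12\big(\hat d(x,y)-\tau(y)+\tau(x)\big)\in[0,\hat d(x,y)]
\]
is the infimum of the \emph{total descent} of $\tau$, i.e., of the same sum taken over the past directed steps only. It vanishes if $x\le y$. If the converse holds, $\hat d$ is said to \emph{encode causality}.

\begin{definition}\label{def:conv}
Let $(Y_n,\tau_n)$ be connected timed Lorentzian length spaces, let $(Z,d)$ be a proper metric space and $\tau\colon Z\to\R$. We say that $(Y_n,\hat d_n,\tau_n)$ \emph{converges} to $(Z,d,\tau)$ if all $(Y_n,\hat d_n)$ and $Z$ embed isometrically into one metric space in such a way that
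\begin{itemize}
\item[(i)] each point of $Z$ is the limit of a sequence $y_n\in Y_n$;
\item[(ii)] each bounded sequence $y_k\in Y_{n_k}$, $n_k\to\infty$, has a subsequence converging to a point of $Z$;
\item[(iii)] $\tau_{n_k}(y_k)\to\tau(y)$ whenever $y_k\in Y_{n_k}$ converges to $y\in Z$.
\end{itemize}
\end{definition}

This is (pointed) GH convergence together with convergence of the time functions. It holds, in particular, if the completions converge in the timed-Hausdorff sense of \cite{SS24}.
\medskip

Next we turn to curvature. Let $Y$ be globally hyperbolic and regular, and let $U\sse Y$ be an open set any two timelike related points of which are joined by a geodesic in $U$. \emph{Triangle comparison} for $K$ holds in $U$ if $\rho(p,q)\le\rho(\bar p,\bar q)$ for all points $p,q$ on a geodesic triangle $x\ll y\ll z$ in $U$ with $\rho(x,z)<D_K$. Here $\bar p,\bar q$ are the corresponding points on the comparison triangle in $\LL(K)$. It suffices to check this when one of $p,q$ is a vertex and the other lies on the opposite side \cite[Prop.\ 3.3]{BKR}. The space has \emph{timelike curvature bounded below by $K$} if it is covered by such sets, and the bound is \emph{global} if we can take $U=Y$. For a strongly causal spacetime the bound means that all timelike planes have sectional curvature $\le K$ \cite{BKOR}. Applying \cite[Thm.\ 1.1]{AB08} to $\LL(K)$ shows that a local lower bound by $K$ implies one by every $K'\ge K$.

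Let $\sn=\sn_K$ solve $\sn''=K\sn$ with $\sn(0)=0$, $\sn'(0)=1$, and put $\cs=\sn'$ and $\md(r)=\int_0^r\sn$. The comparison angle $\ca_x(y,z)$ at a vertex $x$ of a timelike triangle is the hyperbolic angle $\omega$ at $\bar x$. If the adjacent sides have lengths $r,t$ and the opposite side has length $L$, the law of cosines \cite{BS23} reads
\begin{equation}\label{eq:cos}
\md(L)=\md(r)+\cs(r)\md(t)\pm\sn(r)\sn(t)\cosh\omega .
\end{equation}
The sign is $+$ if $x$ is the middle vertex and $-$ otherwise. The \emph{upper angle} $\measuredangle(\alpha,\beta)$ of two timelike curves starting at $x$ is the upper limit of $\ca_x(\alpha(s),\beta(t))$ as $s,t\to0$ through timelike related pairs. For geodesics in a spacetime it is the usual hyperbolic angle \cite{BS23}. We will use the globalization theorem of Beran, Harvey, Napper and Rott \cite{BHNR}, which extends \cite{H82}, in combination with \cite[Thm.\ 5.1]{BKR}.

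\begin{Theorem}\label{th:glob}
Let $Y$ be a connected, globally hyperbolic, regular Lorentzian length space with a time function and with timelike curvature bounded below by $K$. Suppose that
\begin{equation}\label{eq:angles}
\measuredangle(\alpha,\gamma)\le\measuredangle(\alpha,\beta)+\measuredangle(\beta,\gamma)
\end{equation}
for all timelike curves from a common point such that $\alpha,\gamma$ have one time orientation and $\beta$ has the other. Then the curvature bound is global. Moreover, if $K\ge0$, any two geodesics from a common point satisfy the following.
\begin{itemize}
\item[(i)] If they have opposite time orientations, their angle is at most the comparison angle of their endpoints.
\item[(ii)] If they have the same time orientation and finite angle, the time separation from either endpoint to the other is at least that for geodesics in $\LL(K)$ with the same lengths and angle.
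\end{itemize}
\end{Theorem}

\section{The null distance under a lower curvature bound}\label{sec:null}

\subsection{Four-point inequalities}

We say that a set satisfies $(4_K)$ if all of its chains $p\ll x\ll y\ll z$ with $\rho(p,z)<D_K$ obey
\begin{equation}\label{eq:four}
\ca_x(y,z)\le\ca_x(p,y)+\ca_x(p,z),\qquad \ca_y(x,p)\le\ca_y(z,x)+\ca_y(z,p).
\end{equation}
This is the four-point condition of \cite[Lem.\ 4.8]{BKR}, restricted to timelike chains. Its equivalence with triangle comparison is established in \cite{BKR} under the additional assumption \eqref{eq:angles}. We first show that this assumption is not needed.

Call a solution of $u''=1+Ku$ a \emph{model function}. Let $c\colon[s_0,s_1]\to Y$ be a future directed geodesic, let $w$ form a timelike triangle with its endpoints, with all sides shorter than $D_K$, and put
\[
h(s):=\md\big(\rho(c(s),w)+\rho(w,c(s))\big).
\]
Suppose that $r=\rho(c(s),w)>0$ and that $c(s')$, $s'\ne s$, is timelike related to $w$. By \eqref{eq:cos}, the model function that agrees with $h$ at $s$ and $s'$ is
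\begin{equation}\label{eq:model}
u(s+t)=\md(r)+\cs(r)\md(t)-\sn(r)\sn(t)\cosh\ca_{c(s)}(c(s'),w).
\end{equation}
Let $\bar h$ be the model function that agrees with $h$ at $s_0$ and $s_1$. In the comparison triangle the function corresponding to $h$ is $\max(\bar h,0)$. So triangle comparison implies
\begin{equation}\label{eq:T}
h(s)\le\bar h(s)\quad\text{whenever }h(s)>0 .
\end{equation}
Conversely, assume \eqref{eq:T}. If $c(s)\ll w$, then $\bar h>0$ on $[s_0,s]$. By continuity $\bar c(s)\ll\bar w$, and so $\rho(c(s),w)\le\rho(\bar c(s),\bar w)$. The case $w\ll c(s)$ is dual. Hence the validity of \eqref{eq:T} for all $c$ and $w$ is equivalent to triangle comparison.

\begin{Lemma}\label{lem:four}
Let $U$ be an open subset of a globally hyperbolic, regular Lorentzian length space, and suppose that timelike related points of $U$ are joined by geodesics in $U$. Then triangle comparison for $K$ holds in $U$ if and only if $U$ satisfies $(4_K)$.
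\end{Lemma}

\begin{proof}
Assume $(4_K)$. By time duality it suffices to prove \eqref{eq:T} when $s_0<s<s_1$ and $c(s)\ll w$. Since $\ca_{c(s)}(c(s_0),c(s_1))=0$, \eqref{eq:four} gives $\ca_{c(s)}(c(s_1),w)\le\ca_{c(s)}(c(s_0),w)$. Let $u_i$ be the model function that agrees with $h$ at $s$ and $s_i$. Then $u_0'(s)\le u_1'(s)$ by \eqref{eq:model}. As $u_i-\bar h$ is a multiple of $\sn(\,\cdot-s_i)$, this says
\[
\big(h(s)-\bar h(s)\big)\,\frac{\sn(s_1-s_0)}{\sn(s-s_0)\sn(s_1-s)}\le0,
\]
which is \eqref{eq:T}.

Now assume triangle comparison. By duality it suffices to prove the first inequality in \eqref{eq:four}. As in Alexandrov geometry, we first move $x$ into the interior of a geodesic. By continuity we may replace $x$ with a slightly earlier point on a geodesic from $p$ to $x$. So there is a geodesic $\sigma\colon[-\ell,\eta]\to U$ with $\sigma(-\ell)=p$, $\sigma(0)=x$, $\eta>0$ and $\sigma(\eta)\ll y$. Let $\alpha$ be a geodesic in $U$ from $x=\alpha(0)$ to $y$, and put
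\[
r=\rho(x,z),\quad\Omega=\ca_x(y,z),\quad\omega_1=\ca_x(p,y),\quad\omega_2=\ca_x(p,z).
\]
Comparison in the triangles $(x,y,z)$ and $(p,x,y)$ gives
\begin{equation}\label{eq:a}
\rho(\alpha(t),z)\le r-t\cosh\Omega+o(t),\qquad\ca_x(p,\alpha(t))\le\omega_1 .
\end{equation}
Let $s>0$, let $w\gg x$ be timelike related to $\sigma(s)$, and apply \eqref{eq:T} to $\sigma|_{[-\ell,s]}$ and $w$. If $u$ is the model function that agrees with $h$ at $-\ell$ and $0$, then $\bar h-u$ is a multiple of $\sn(\,\cdot+\ell)$ and is non-negative at $0$. Hence $h(s)=\bar h(s)\ge u(s)$. Taking $w=z$ and $w=\alpha(t)$ and using \eqref{eq:model}, we obtain
\begin{align}
\rho(\sigma(s),z)&\ge r-s\cosh\omega_2+o(s),\label{eq:b}\\
\md\rho(\alpha(t),\sigma(s))&\ge\tfrac12(s^2-2st\cosh\omega_1+t^2)+O((s+t)^4)\quad\text{if }\alpha(t)\ll\sigma(s).\label{eq:c}
\end{align}
For small $t$ let $s(t)=\inf\{s:\alpha(t)\ll\sigma(s)\}$. Then $s(t)\ge t$ by the reverse triangle inequality, and $s(t)\to0$ as $t\to0$ because chronological pasts are open. The left hand side of \eqref{eq:c} tends to $0$ as $s\downarrow s(t)$. It follows that $\limsup_{t\to0}s(t)/t\le e^{\omega_1}$.

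Thus for any $\mu>e^{\omega_1}$ and all small $t$ we have $\alpha(t)\ll\sigma(\mu t)\ll z$. Inserting \eqref{eq:a}--\eqref{eq:c} into the reverse triangle inequality for these three points and letting $t\to0$ yields
\[
\cosh\Omega\le\mu\cosh\omega_2-\sqrt{\mu^2-2\mu\cosh\omega_1+1}.
\]
The infimum of the right hand side over $\mu>e^{\omega_1}$ is $\cosh(\omega_1+\omega_2)$. Indeed, for $\omega_1,\omega_2>0$ take $\mu=\cosh\omega_1+\sinh\omega_1\coth\omega_2$. If $\omega_1=0$ let $\mu\downarrow1$, and if $\omega_2=0$ let $\mu\to\infty$.
\end{proof}

\begin{Proposition}\label{prop:global}
A connected timed Lorentzian length space with timelike curvature bounded below by $K$ satisfies \eqref{eq:angles}, and it satisfies $(4_{K'})$ globally for every $K'\ge K$.
\end{Proposition}

\begin{proof}
The space has timelike curvature bounded below by $K'$, so $(4_{K'})$ holds locally by Lemma \ref{lem:four}. Taking upper limits in \eqref{eq:four} along three curves from a common point gives \eqref{eq:angles}. Now apply Theorem \ref{th:glob}, and then Lemma \ref{lem:four} with $U=Y$.
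\end{proof}

\subsection{Lipschitz estimates}

For the rest of this section we fix $\kappa\ge0$. The functions $\sn,\cs,\md$ refer to $\kappa$, and
\[
m:=\md\circ\rho .
\]
For $\kappa=0$ this is $\rho^2/2$, and in general $m\ge\rho^2/2$.

\begin{Lemma}\label{lem:key}
Let $Y$ be a timed Lorentzian length space satisfying $(4_\kappa)$, and let $x\le y$. If $p\ll x\ll z$, then
\begin{equation}\label{eq:F1}
m(x,z)-m(y,z)\le\frac{2\,[m(p,y)-m(p,x)]\,[m(p,z)-m(p,x)]}{\sn^2\rho(p,x)} .
\end{equation}
If $p\ll y\ll z$, then
\begin{equation}\label{eq:F2}
m(p,y)-m(p,x)\le\frac{2\,[m(x,z)-m(y,z)]\,[m(p,z)-m(y,z)]}{\sn^2\rho(y,z)} .
\end{equation}
Finally, let $\ell,T>0$. If $\tau(x)>\inf\tau+\ell$, $\tau(y)-\tau(x)\le\ell$ and $\tau(z)-\tau(x)\le T$, then
\begin{equation}\label{eq:F3}
m(x,z)-m(y,z)\le C\,(\tau(y)-\tau(x)),\qquad C=2\sn(2\ell)\md(\ell+T)/\sn^2\ell .
\end{equation}
\end{Lemma}

\begin{proof}
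Suppose first that $p\ll x\ll y\ll z$. By \eqref{eq:cos}, \eqref{eq:four} and $\cosh(\omega_1+\omega_2)\le2\cosh\omega_1\cosh\omega_2$,
\begin{align*}
m(x,z)-m(y,z)&\le\sn\rho(x,y)\,\sn\rho(x,z)\cosh\ca_x(y,z)\\
&\le2\,\sn\rho(x,y)\cosh\ca_x(p,y)\cdot\sn\rho(x,z)\cosh\ca_x(p,z).
\end{align*}
Again by \eqref{eq:cos}, $\sn\rho(p,x)\sn\rho(x,w)\cosh\ca_x(p,w)\le m(p,w)-m(p,x)$ for $w=y,z$. This proves \eqref{eq:F1} in this case.

If $x\ll y\not\ll z$, let $y^*$ be the first point on a geodesic from $x$ to $y$ with $\rho(y^*,z)=0$. By continuity \eqref{eq:F1} holds for $y^*$. It then holds for $y$, because $m(p,y^*)\le m(p,y)$. If only $x\le y$, approximate $x$ along a geodesic from $p$ to $x$. Inequality \eqref{eq:F2} is the time dual of \eqref{eq:F1}.

For \eqref{eq:F3} we may assume $x\ll z$. Apply \eqref{eq:F1} with $p$ at depth $\ell$ below $x$, and note that $\rho(p,y)\le\ell+\tau(y)-\tau(x)$ and $\rho(p,z)\le\ell+T$.
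\end{proof}

\begin{Proposition}\label{prop:lip}
Given $\kappa\ge0$ and $\ell,T>0$, there are $\eps,C>0$ with the following property. Let $Y$ be a connected timed Lorentzian length space satisfying $(4_\kappa)$. Consider points $x,x',y,y',z$ whose $\tau$-values exceed $\inf\tau+2\ell$ and differ by at most $T$.
\begin{itemize}
\item[(i)] If $\delta(x,x')<\eps$, then $m(x',z)\le m(x,z)+C\delta(x,x')$.
\item[(ii)] If $\delta(y,y')<\eps$ and $\rho(y',z)\ge\ell$, then $m(x,y)\le m(x,y')+C\delta(y,y')$.
\end{itemize}
\end{Proposition}

\begin{proof}
Consider a zigzag between two of these points with total descent $D<\eps\le\ell$. The $\tau$-values of its vertices exceed $\inf\tau+\ell$ and differ from $\tau(z)$ by at most $T+\ell$. For a descending step, from $v$ to $u\le v$, \eqref{eq:F3} gives
\begin{equation}\label{eq:step}
m(u,z)-m(v,z)\le C_1(\tau(v)-\tau(u)),\qquad C_1=C_1(\kappa,\ell,T).
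\end{equation}
In an ascending step $m(\cdot,z)$ does not increase. Summing over the steps and taking the infimum over zigzags proves (i).

For (ii) let the zigzag run from $y$ to $y'$. Summing \eqref{eq:step} over the steps after a vertex $v$ gives $m(v,z)\ge\md(\ell)-C_1D$. So $\rho(v,z)\ge\ell/2$ at all vertices, provided $\eps$ is small. For a descending step from $v$ to $u$, \eqref{eq:F2} and \eqref{eq:step} now yield
\[
m(x,v)-m(x,u)\le\frac{2C_1\md(T)}{\sn^2(\ell/2)}\,(\tau(v)-\tau(u)),
\]
the case $x\not\ll v$ being trivial. In an ascending step $m(x,\cdot)$ does not decrease, and we sum again.
\end{proof}

Since $\delta\le\hat d$, these are local Lipschitz estimates for the null distance. They also show that $\hat d$ encodes causality and is therefore definite. Indeed, if $\delta(x,x')=0$ then $I^+(x')\sse I^+(x)$ by (i). So for $z\gg x'$ the point $x'$ lies in the closure of the compact set $J(x,z)$.

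\subsection{Recovering the time separation}

Let $c$ be a past directed geodesic with $c(0)=q$. For $w\ll q$ close to $q$ define the \emph{radar times} and their product by
\[
c_-(w):=\sup\{s:w\ll c(s)\},\qquad c_+(w):=\inf\{s:c(s)\ll w\},\qquad R_c(w):=c_-(w)\,c_+(w).
\]
Then $0<c_-(w)\le c_+(w)$, and $c_+(w)\to0$ as $w\to q$. By compactness of causal diamonds, $c(c_+(w))\le w\le c(c_-(w))$. In Minkowski space $\rho(w,q)^2=R_c(w)$. We say that a timed Lorentzian length space obeys the \emph{radar formula} if, for every point $q$ and every generator $\sigma$ at $q$,
\begin{equation}\label{eq:radar}
\rho(w,q)^2/R_\sigma(w)\to1\qquad(w\to q,\ w\ll q).
\end{equation}

\begin{Lemma}\label{lem:radar}
In a timed Lorentzian length space satisfying $(4_\kappa)$, every past directed geodesic $c$ with $c(0)=q$ satisfies $\rho(w,q)^2\ge(1-o(1))R_c(w)$ as $w\to q$, $w\ll q$.
\end{Lemma}

\begin{proof}
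Write $c_\pm=c_\pm(w)$. If $c_-=c_+$, then $w=c(c_-)$ and $\rho(w,q)^2=R_c(w)$. So let $c_-<c_+$. For $s>c_+$ the points $c(s)\ll w\ll q$ form a timelike triangle. By Lemma \ref{lem:four} and \eqref{eq:T}, the model function with the values $m(w,q)$ at $0$ and $m(c(s),w)$ at $s$ is positive on $[0,c_-)$. Letting $s\downarrow c_+$ we obtain a model function $u$ with $u(0)=m(w,q)$, $u(c_-)\ge0$ and $u(c_+)=0$. Linear interpolation at $c_-$ and $c_+$ gives, for some $\xi\in[0,c_+]$,
\[
m(w,q)=\frac{c_+}{c_+-c_-}\,u(c_-)+\frac12u''(\xi)\,c_-c_+\ge\frac12u''(\xi)\,R_c(w).
\]
As $w\to q$ we have $\max_{[0,c_+]}|u|\to0$, hence $u''(\xi)\to1$. Also $2m(w,q)/\rho(w,q)^2\to1$.
\end{proof}

\begin{Proposition}\label{prop:unique}
Let $\rho$ and $\rho'$ be the time separations of two timed Lorentzian length spaces with the same underlying topological space, causal relation and time function. Suppose that $\rho$ satisfies $(4_\kappa)$, and that $\rho'$ either satisfies $(4_\kappa)$ or obeys the radar formula. Then $\rho=\rho'$.
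\end{Proposition}

\begin{proof}
In a timed Lorentzian length space, $x\ll y$ holds if and only if $y$ is an interior point of $J^+(x)$. For the nontrivial direction, note that a point at small depth below $y$ then lies in $J^+(x)$. So $\rho$ and $\rho'$ have the same timelike relation.

\emph{Step 1.} To prove $\rho\le\rho'$ it suffices to show that
\begin{equation}\label{eq:dini}
\limsup_{r\downarrow0}\frac{\rho'(\gamma(t+r),\gamma(t))}{r}\ge1
\end{equation}
at every interior parameter $t$ of every past directed $\rho$-geodesic $\gamma$. Indeed, let $t_0<t_1$ be interior parameters and $\lambda<1$. The set of $t\in[t_0,t_1]$ with $\rho'(\gamma(t),\gamma(t_0))\ge\lambda(t-t_0)$ is closed and contains $t_0$. By \eqref{eq:dini} and the reverse triangle inequality its maximum is $t_1$. Now let $\lambda\to1$ and let $t_0,t_1$ tend to the endpoints.

\emph{Step 2.} Let $\gamma$ be a past directed $\rho$-geodesic defined on $[-\ell,\ell]$, put $q=\gamma(0)$ and $z=\gamma(-\ell)$, and let $\sigma$ be a $\rho'$-generator at $q$. Set $s(r):=\sigma_-(\gamma(r))$. For small $r,s>0$, \eqref{eq:F2} and \eqref{eq:F3} give
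\[
\md(r)-m(\gamma(r),\sigma(s))\le\frac{2\,[m(\sigma(s),z)-m(q,z)]\,[\md(\ell+r)-\md(\ell)]}{\sn^2\ell}\le Csr .
\]
Thus $\gamma(r)\ll\sigma(s)$ for $s<r/(2C)$, so that $s(r)\ge r/(2C)$ for small $r$.

Suppose that \eqref{eq:dini} fails at $t=0$. Under either hypothesis on $\rho'$ we have $R_\sigma(w)\le(1+o(1))\rho'(w,q)^2$. By Lemma \ref{lem:radar} also $R_\gamma(w)\le(1+o(1))\rho(w,q)^2$, and $\rho(\sigma(s),q)\le s$. Hence there are $\theta<1$ and $r_0>0$ such that
\begin{equation}\label{eq:two}
R_\sigma(\gamma(r))\le\theta^2r^2\quad(0<r\le r_0),\qquad R_\gamma(\sigma(s))\le s^2/\theta\quad(0<s\le s(r_0)),
\end{equation}
and such that $\beta:=\inf_{0<r\le r_0}s(r)/r$ is positive.

We follow a light signal reflected between $\gamma$ and $\sigma$. Given $r\le r_0$, put $s=s(r)$, $r'=\gamma_-(\sigma(s))$ and $s'=s(r')$. Since $\gamma(r)\le\sigma(s)$ and $\gamma(r)\not\ll\sigma(s)$, we have $r'\le r\le\gamma_+(\sigma(s))$. Likewise $\sigma(s)\not\ll\gamma(r')$ gives $s\le\sigma_+(\gamma(r'))$. By \eqref{eq:two},
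\[
rr'\le s^2/\theta,\qquad ss'\le\theta^2r'^2 .
\]
Multiplying these inequalities yields $s'/r'\le\theta s/r$. Therefore $\beta\le\theta\beta$, a contradiction. This proves $\rho\le\rho'$.

\emph{Step 3.} If $\rho'$ satisfies $(4_\kappa)$, we conclude by symmetry. Suppose that it obeys the radar formula, and let $\sigma$ be a $\rho$-generator at an arbitrary point $q$. By $\rho\le\rho'$ and Definition \ref{def:timed}(i), $\sigma$ is also a $\rho'$-generator. So Lemma \ref{lem:radar} and \eqref{eq:radar} give
\[
\rho(w,q)^2\ge(1-o(1))R_\sigma(w)=(1-o(1))\rho'(w,q)^2\qquad(w\to q,\ w\ll q).
\]
Step 1, with the roles of $\rho$ and $\rho'$ interchanged, shows that $\rho'\le\rho$.
\end{proof}

\section{Limits}\label{sec:limits}

\subsection{Convergence of time separations and curvature bounds}

Let $(Z,d,\tau)$ be a limit as in Definition \ref{def:conv}. Then $\tau$ is $1$-Lipschitz, and
\[
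x\le y\ :\Longleftrightarrow\ d(x,y)=\tau(y)-\tau(x)
\]
defines a closed partial order on $Z$. We set
\[
Z^\circ:=\{y\in Z:\ \tau(y)>\inf\tau\ \text{ and }\ J^+(y)\text{ has non-empty interior}\}.
\]

\begin{Theorem}\label{th:main}
Let $(Y_n,\tau_n)$ be connected timed Lorentzian length spaces with timelike curvature bounded below by $K_n$, where $K_n\to K$. Suppose that $(Y_n,\hat d_n,\tau_n)$ converges to $(Z,d,\tau)$. Then:
\begin{itemize}
\item[(i)] $Z^\circ$ is open, and it is dense in $\{\tau>\inf\tau\}$.
\item[(ii)] There is a continuous function $\rho$ on $Z^\circ\times Z^\circ$ such that $\rho_n(x_n,y_n)\to\rho(x,y)$ whenever $x_n,y_n\in Y_n$ converge to $x,y\in Z^\circ$.
\item[(iii)] With $x\ll y:\Leftrightarrow\rho(x,y)>0$ and the time function $\tau$, $(Z^\circ,d,\ll,\le,\rho)$ is a timed Lorentzian length space. Its timelike curvature is globally bounded below by $K$.
\end{itemize}
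\end{Theorem}

\begin{proof}
Fix $\kappa>\max(K,0)$. By Proposition \ref{prop:global} we may assume that all $Y_n$ satisfy $(4_\kappa)$. Put $m_n=\md_\kappa\circ\rho_n$ and $a=\inf\tau$. If $x_n\to x$ and $y_n\to y$, then $x\le y$ is equivalent to $\delta_n(x_n,y_n)\to0$.

\emph{Step 1: Generators.} Let $q_n\to q$. Points at depth $s$ below $q_n$ have distance $s$ from $q_n$. So they subconverge to a point $p\le q$ with $\tau(p)=\tau(q)-s$. This shows $\liminf_n(\inf\tau_n)\ge a$, while $\limsup_n(\inf\tau_n)\le a$ is clear. Hence $\inf\tau_n\to a$. In particular, Proposition \ref{prop:lip} applies for large $n$, with constants independent of $n$, on bounded sets on which $\tau_n$ is at least some constant greater than $a$.

\emph{Step 2: The set $Z^\circ$.} Let $\tau(y)>a$ and $y_n\to y$. We claim that $y\in Z^\circ$ if and only if
\begin{equation}\label{eq:room}
\rho_n(y_n,z_n)\ge\ell\ \text{ for some $\ell>0$, some bounded sequence $z_n\in Y_n$ and all large $n$,}
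\end{equation}
and that for the `if' part \eqref{eq:room} is only needed along a subsequence.

Suppose that $J^+(y)$ contains the ball $B_{2s}(z)$, where $s<\tau(y)-a$. Let $z_n\to z$ and let $p_n$ be at depth $s$ below $z_n$. All limit points of $(p_n)$ lie in $J^+(y)$, so $\delta_n(y_n,p_n)\to0$. Proposition \ref{prop:lip}(i) gives $m_n(y_n,z_n)\ge\md(s)-o(1)$, and \eqref{eq:room} follows.

Conversely, assume \eqref{eq:room}. Choose $v_n$ on a geodesic from $y_n$ to $z_n$ with $\rho_n(y_n,v_n)=\ell/2$, and pass to a subsequence such that $v_n\to v$. Let $v'$ be close to $v$ and let $v_n'\to v'$. By Proposition \ref{prop:lip}(i), $\rho_n(v_n',z_n)\ge\ell/4$ for large $n$. Then (ii) of that proposition gives
\[
m_n(y_n,v_n')\ge\md(\ell/2)-C\,d(v,v')-o(1)>0 .
\]
Hence $y\le v'$, so $v$ is an interior point of $J^+(y)$. This proves the claim. Since $\rho_n(v_n,z_n)\ge\ell/2$, the claim also shows that $v\in Z^\circ$.

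By Proposition \ref{prop:lip}(i), if \eqref{eq:room} holds, then $\rho_n(\cdot,z_n)\ge\ell/2$ on a ball of fixed radius about $y_n$. So $Z^\circ$ is open. The points $p$ of Step 1 belong to $Z^\circ$ whenever $0<s<\tau(q)-a$. This proves (i). Finally, if $x\le y$, $y\in Z^\circ$ and $\tau(x)>a$, then $x\in Z^\circ$ by definition. Thus $J(x,y)\sse Z^\circ$ for $x,y\in Z^\circ$, and this set is compact because $Z$ is proper.

\emph{Step 3: A convergent subsequence.} Let $x,y\in Z^\circ$, $x_n\to x$ and $y_n\to y$. By Step 2 and Proposition \ref{prop:lip}, for large $n$ the functions $m_n$ are uniformly bounded and uniformly Lipschitz on a product of balls of fixed radius about $x_n$ and $y_n$. Apply a diagonal argument over a countable dense subset of $Z^\circ$. It yields a subsequence along which (ii) holds, with a function $\rho$ such that $m=\md\circ\rho$ is locally Lipschitz. We work with this subsequence until Step 6.

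\emph{Step 4: The causal structure of the limit.} All points are now in $Z^\circ$. If $\rho(x,y)>0$, then $x_n\le y_n$ for large $n$. Hence $x\le y$ and $\rho(x,y)\le\tau(y)-\tau(x)$. Proposition \ref{prop:lip} gives
\[
\rho(x',y)\le\rho(x,y)\le\rho(x,y')\qquad\text{for }x\le x',\ y\le y'.
\]
This is the reverse triangle inequality in case one of the two summands vanishes. If both are positive, the inequality is inherited from $Y_n$. So $Z^\circ$ is a Lorentzian pre-length space.

By Step 1, $\tau$ has both properties in Definition \ref{def:timed}. In particular, each $x$ is a limit of points in $I^-(x)$. The point $v$ of Step 2 shows that $I^+(y)\ne\emptyset$ for each $y$.

Inequalities \eqref{eq:F1} and \eqref{eq:F2} pass to the limit when $x\ll y$, as all relations involved are then open conditions. They extend to $x\le y$ by approximating $x$ from $I^-(x)$. We use them to show that
\begin{equation}\label{eq:strict}
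x\le y,\ x\ne y\ \Longrightarrow\ \rho(x,z)>\rho(y,z)\ \ \forall z\gg y,\quad\rho(p,y)>\rho(p,x)\ \ \forall p\ll x .
\end{equation}
Since $\tau(x)<\tau(y)$, a point $p$ at some depth below $y$ satisfies $\rho(p,x)<\rho(p,y)$. So \eqref{eq:F2} gives the first assertion. Fixing one $z\gg y$, the second assertion then follows from \eqref{eq:F1}.

\emph{Step 5: Geodesics and curvature.} Let $x\ll y$. Geodesics from $x_n$ to $y_n$, reparametrized by $\tau_n$, are isometric embeddings for $\hat d_n$. By the Arzel\`a-Ascoli argument they subconverge to a causal curve in $J(x,y)$ along which $\rho$ is additive. This curve is maximal. By \eqref{eq:strict}, no maximal curve of positive length contains a null segment, so all such curves are timelike.

Next, $Z$ is a geodesic metric space, because it is proper and the $Y_n$ have approximate midpoints. If $x\le y$, $x\neq y$, then any shortest path from $x$ to $y$ is a causal curve in $J(x,y)$, as $\tau$ is $1$-Lipschitz. It is maximal if $\rho(x,y)=0$.

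Thus $Z^\circ$ is causally path connected, its causal relation is closed, and $\rho$ is realized by causal curves. The $d$-length of a causal curve equals the increment of $\tau$ along it. Hence $Z^\circ$ is non-totally imprisoning, and the sets $I(p,q)$ with the restriction of $\rho$ are localizing neighborhoods. Together with Step 2, this shows that $Z^\circ$ is a timed Lorentzian length space.

For every $K'>K$ and all large $n$, $Y_n$ satisfies $(4_{K'})$ by Proposition \ref{prop:global}. Comparison angles depend continuously on the side lengths and on $K'$. So $Z^\circ$ satisfies $(4_{K'})$ for all $K'\ge K$. By Lemma \ref{lem:four} its timelike curvature is globally bounded below by $K$.

\emph{Step 6: The whole sequence.} Steps 3--5 apply to any subsequence of $(Y_n)$. All resulting functions $\rho$ satisfy $(4_\kappa)$ and belong to the same data $(Z^\circ,d,\le,\tau)$. By Proposition \ref{prop:unique} they coincide, so (ii) holds for the whole sequence.
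\end{proof}

\subsection{Spacetimes and generalized cones}

We now identify the limit when it carries a Lorentzian structure from the outset. No curvature assumption is made on this structure.

\begin{Lemma}\label{lem:examples}
Spacetimes with regular cosmological time and generalized cones obey the radar formula.
\end{Lemma}

\begin{proof}
Let $\sigma$ be a generator at a point $q$ of a spacetime. Near $q$ the function $\Gamma(x,y)=-g(\exp_x^{-1}y,\exp_x^{-1}y)$ is smooth. By strong causality it describes the causal relation there, and it equals $\rho^2$ on causal pairs. Put $h_w(s)=\Gamma(\sigma(s),w)$. Since $h_q(s)=s^2$, we have $h_w''\to2$ uniformly as $w\to q$. The function $h_w$ vanishes at $\sigma_\pm(w)$, to second order if these coincide. So $\rho(w,q)^2=h_w(0)=\frac12h_w''(\xi)R_\sigma(w)$ for some $\xi\in[0,\sigma_+(w)]$.

In $I\times_fX$ the generator at $q=(t_0,x_0)$ is $\sigma(s)=(t_0-s,x_0)$. Let $w=(t_0-u,x)\ll q$ and $\sigma_\pm=\sigma_\pm(w)$. The description of $I^\pm$ in \cite[Prop.\ 3.22]{AGKS} gives
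\[
\int_{t_0-u}^{t_0-\sigma_-}\frac{dt}f=d(x,x_0)=\int_{t_0-\sigma_+}^{t_0-u}\frac{dt}f .
\]
As $f$ is continuous, $\sigma_+=(1+o(1))(2u-\sigma_-)$. Parametrize a causal curve from $w$ to $q$ by $t$ and write its speed in the fiber as $(1-\vartheta)/f$, with $0\le\vartheta\le1$. Its length is $\int\sqrt{\vartheta(2-\vartheta)}\,dt$, and
\[
\int_{t_0-u}^{t_0}\frac\vartheta f\,dt\le\int_{t_0-\sigma_-}^{t_0}\frac{dt}f .
\]
So the mean of $\vartheta$ is at most $(1+o(1))\sigma_-/u$. Equality in the last display is attained with constant $\vartheta$ over a shortest path in $X$. By Jensen's inequality, $\rho(w,q)^2=(1+o(1))\,\sigma_-(2u-\sigma_-)$.
\end{proof}

\begin{Theorem}\label{th:given}
Let $(Y_n,\tau_n)$ be as in Theorem \ref{th:main}. Let $(Y,\tau)$ be a spacetime with regular cosmological time or a generalized cone, and suppose that $(Y_n,\hat d_n,\tau_n)$ converges to the metric completion $Z$ of $(Y,\hat d,\tau)$. Then $Z^\circ=Y$, the $\rho_n$ converge to the time separation $\rho_Y$ of $Y$, and $Y$ has timelike curvature globally bounded below by $K$.
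\end{Theorem}

\begin{proof}
In both cases $\hat d$ induces the topology of $Y$ and encodes causality. For spacetimes see \cite{SV16} and \cite{BGH24,Gal}, and for cones see \cite[Props.\ 3.10, 4.5, Thm.\ 4.11]{KS21}. So the order of $Z$ restricts to that of $Y$. Being locally compact and dense, $Y$ is open in $Z$. Since $I^\pm(y)$ is non-empty and open for $y\in Y$, we get $Y\sse Z^\circ$.

Conversely, let $z\in Z^\circ$. Its timelike past and future in $Z^\circ$ are open and non-empty, so they contain points $p$ and $q$ of $Y$, respectively. Then $I(p,q)$ is a neighborhood of $z$ whose intersection with $Y$ lies in the compact diamond of $p$ and $q$ in $Y$. By density $z\in Y$.

Now Proposition \ref{prop:unique} and Lemma \ref{lem:examples} give $\rho=\rho_Y$, and Theorem \ref{th:main} completes the proof.
\end{proof}

\begin{remark}
Over the interior of $I$, this contains \cite[Thms.\ 4.21, 4.22]{KS21}. The null distance between $(s,x)$ and $(t,y)$ in $I\times_fX$ equals that between $(s,0)$ and $(t,d(x,y))$ in $I\times_f\R$. To see this, project zigzags by $d(x,\cdot)$ and, in the other direction, lift them along a shortest path. So by \cite[Thm.\ 4.13]{KS21} the cones converge as soon as $f_n\to f$ uniformly, with $f$ bounded between positive constants, and the compact fibers $X_n$ converge to $X$ in the GH sense. Under the hypotheses of \cite[Thm.\ 4.22]{KS21} they have the required curvature bounds by \cite[Cor.\ 5.4]{AGKS}.
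\end{remark}

\subsection{Compactness}

If $M$ is a spacetime with regular cosmological time $\tau$ and $q\in M$, then $I^-(q)$ is again such a spacetime, with cosmological time $\tau|_{I^-(q)}$. We equip it with its own null distance.

\begin{Theorem}\label{th:compact}
Fix $N\ge2$, $K\in\R$ and $b,T>0$. Let $M_n$ be $N$-dimensional spacetimes with regular cosmological times $\tau_n$, all of whose timelike planes have sectional curvature $\le K$. Let $q_n,q_n^+\in M_n$ satisfy
\[
\tau_n(q_n)\ge b,\qquad\rho_n(q_n,q_n^+)\ge b,\qquad\tau_n(q_n^+)\le T .
\]
Then a subsequence of the spacetimes $I^-(q_n)$ converges to a compact space $(Z,d,\tau)$. The set $Z^\circ$ is dense in $Z$, and all conclusions of Theorem \ref{th:main} hold.
\end{Theorem}

\begin{proof}
We drop the index $n$, put $P=I^-(q)$ and $\kappa=\max(K,0)$, and show that $P$ is totally bounded, uniformly in $n$. By Proposition \ref{prop:global}, $M$ satisfies $(4_\kappa)$, as well as (i) and (ii) of Theorem \ref{th:glob} for $\kappa$. Let $0<\eps<b/2$. If $x\in P$ and $\tau(x)\le\eps$, a geodesic from $x$ to $q$ meets the level $\tau=2\eps$ in $P$, within distance $2\eps$ of $x$. So it suffices to cover $P\cap\{\tau>\eps\}$.

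Let $v$ be the point with $\rho(q,v)=b/2$ on a geodesic from $q$ to $q^+$. For $x\in P$ choose a past directed geodesic $\gamma_x$ from $v$ to $x$. Denote its length by $r(x)\in[b/2,T]$ and its initial vector by $\xi(x)$. The past directed unit vectors at $v$ form a hyperbolic space $H$ of dimension $N-1$. By Theorem \ref{th:glob}(i) and \eqref{eq:cos}, the angle $\theta$ between $\gamma_x$ and the geodesic from $v$ to $q^+$ satisfies $\cosh\theta\le\md(T)/\sn^2(b/2)$. So the pairs $(\xi(x),r(x))$ lie in a ball of $H\times\R$ whose radius depends only on $\kappa,b,T$.

Let $0<\eta<b/4$. By Theorem \ref{th:glob}(ii) and uniform continuity in $\LL(\kappa)$, there is $\eta'\in(0,\eta)$, depending only on $\eta,\kappa,b,T$, with the following property. If $(\xi(x),r(x))$ and $(\xi(x'),r(x'))$ are $\eta'$-close, then
\[
x,x'\ll y:=\gamma_x(r(x)-\eta).
\]
Suppose in addition that $\tau(x)>\eps$, and let $p$ be at depth $\eps$ below $y$. We have $\rho(y,v)\ge b/4$, and both $\rho(x,v)$ and $\rho(x',v)$ are at most $\rho(y,v)+2\eta$. So \eqref{eq:F2} gives
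\[
m(p,x),\ m(p,x')\ge\md(\eps)-C\eta,\qquad C=C(\kappa,b,T).
\]
Fix $\eta$ so small that the right hand side is positive. Then $x,p,x'$ is a zigzag in $P$. Its null length is at most $2\eps$, since $\tau(x),\tau(x')\le\tau(y)=\tau(p)+\eps$. Thus $P\cap\{\tau>\eps\}$ is covered by a number of sets of diameter $\le2\eps$ that depends only on $\eps,N,\kappa,b,T$.

Any two points of $P$ have a common future point in $P$, so $P$ has diameter at most $2T$. Gromov's compactness theorem \cite[Thm.\ 7.4.15]{BBI} and the Arzel\`a-Ascoli theorem for the $1$-Lipschitz functions $\tau_n$ now provide a convergent subsequence, cf.\ \cite{CPS25}. By the first paragraph $\{\tau>0\}$ is dense in $Z$. The rest follows from Theorem \ref{th:main}.
\end{proof}

\begin{remark}
In any globally hyperbolic spacetime, $\rho(p,\cdot)$ is the regular cosmological time of $I^+(p)$. Hence Theorem \ref{th:compact} applies to the diamonds $I(p,q)$ in arbitrary globally hyperbolic $N$-dimensional spacetimes with the stated curvature bound. The only requirement is that $\rho(p,q)\ge b$, $\rho(q,q^+)\ge b$ and $\rho(p,q^+)\le T$ for some point $q^+$.
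\end{remark}

\subsection{Examples}

The first example shows that without a curvature bound the time separations need not converge to that of the limit, even if all spaces are smooth.

\begin{exm}\label{ex:lane}
Let $\chi\colon\R\to[0,1]$ be smooth and supported in $[-1,1]$, with $\chi(0)=1$. On $(0,1)\times\R$ put
\[
g_n=-dt^2+(1-\beta_n)^{-2}(dx-\beta_n\,dt)^2,\qquad\beta_n=\tfrac12\chi\big(n(x-t/2)\big).
\]
The regular cosmological time is $t$, with generators along $\partial_t+\beta_n\partial_x$. The causal velocities $dx/dt$ form the interval $[2\beta_n-1,1]$, which lies between $[0,1]$ and $[-1,1]$. So $\hat d_n$ is at least the Minkowskian null distance, and at most a fixed multiple of the Euclidean distance. A piecewise null curve of the Minkowski metric meets the strip $|x-t/2|\le1/n$ in pieces of total length $O(1/n)$. Hence $\hat d_n$ converges to the Minkowskian null distance, uniformly on bounded sets. However, two points on the line $x=t/2$ have $\rho_n=\Delta t$ for all $n$, whereas their Minkowskian time separation is $\frac{\sqrt3}2\Delta t$.
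\end{exm}

The second example shows that $Z^\circ$ cannot be replaced by $\{\tau>\inf\tau\}$ in Theorem \ref{th:main}(ii).

\begin{exm}\label{ex:crunch}
Let $Y_n=(0,1)\times_{f_n}S^1$ with $f_n(t)=1-e^{-n(1-t)}$. Since $f_n''<0$, these spacetimes have timelike curvature bounded below by $0$. We have $f_n\le1$ and $f_n\to1$ locally uniformly. As $\int^1dt/f_n=\infty$, any two points have a common future point. It follows that the null distances converge to
\[
d((s,x),(t,y))=\min\big\{\max(|s-t|,d_{S^1}(x,y)),\ 2-s-t\big\}.
\]
So $Z$ is $[0,1]\times S^1$ with the top circle collapsed to a point, and $Z^\circ=(0,1)\times_1S^1$. All sequences $y_n=(1-n^{-1/2},x)$, $x\in S^1$, converge to the top point. But for $x$ near $x_0$ we have $\rho_n((\frac12,x_0),y_n)^2\to\frac14-d_{S^1}(x_0,x)^2$, which depends on $x$.
\end{exm}

\begin{remark}\label{rem:open}
On each component of $Z^\circ$ the metric $d$ is at most the null distance of the limiting structure. In Example \ref{ex:crunch} it is strictly smaller for some pairs of points, owing to shortcuts through $Z\setminus Z^\circ$. In the situation of Theorem \ref{th:given} the two agree. We do not know whether they always agree locally. This is related to the question of Che and Perales \cite{CP26} which timed metric spaces carry a null distance.
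\end{remark}

\begin{thebibliography}{00}

\bibitem{AB08} Alexander, S., Bishop, R.\,L., Lorentz and semi-Riemannian spaces with Alexandrov curvature bounds, \emph{Comm.\ Anal.\ Geom.} 16 (2008), 251--282.

\bibitem{AGKS} Alexander, S., Graf, M., Kunzinger, M., S\"amann, C., Generalized cones as Lorentzian length spaces: Causality, curvature, and singularity theorems, \emph{Comm.\ Anal.\ Geom.} 31 (2023), {\tt arXiv:1909.09575}.

\bibitem{All23} Allen, B., Null distance and Gromov-Hausdorff convergence of warped product spacetimes, {\tt arXiv:2306.03165}.

\bibitem{AB19} Allen, B., Burtscher, A., Properties of the null distance and spacetime convergence, \emph{Int.\ Math.\ Res.\ Not.} (2022), {\tt arXiv:1909.04483}.

\bibitem{AGH98} Andersson, L., Galloway, G.\,J., Howard, R., The cosmological time function, \emph{Classical Quantum Gravity} 15 (1998), 309--322.

\bibitem{BHNR} Beran, T., Harvey, J., Napper, L., Rott, F., A Toponogov globalisation result for Lorentzian length spaces, \emph{Math.\ Ann.} (2025), {\tt arXiv:2309.12733}.

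\bibitem{BKOR} Beran, T., Kunzinger, M., Ohanyan, A., Rott, F., The equivalence of smooth and synthetic notions of timelike sectional curvature bounds, \emph{Proc.\ Amer.\ Math.\ Soc.} 153 (2025), {\tt arXiv:2403.18077}.

\bibitem{BKR} Beran, T., Kunzinger, M., Rott, F., On curvature bounds in Lorentzian length spaces, \emph{J.\ Lond.\ Math.\ Soc.} 110 (2024), {\tt arXiv:2309.12062}.

\bibitem{BS23} Beran, T., S\"amann, C., Hyperbolic angles in Lorentzian length spaces and timelike curvature bounds, \emph{J.\ Lond.\ Math.\ Soc.} 107 (2023), {\tt arXiv:2204.09491}.

\bibitem{BBI} Burago, D., Burago, Y., Ivanov, S., \emph{A Course in Metric Geometry}, American Mathematical Society, 2001.

\bibitem{BGH24} Burtscher, A., Garc\'ia-Heveling, L., Global hyperbolicity through the eyes of the null distance, \emph{Comm.\ Math.\ Phys.} 405 (2024).

\bibitem{CGS26} Che, M., Gieger, S., S\"amann, C., Doubling for chronological diamonds in Lorentzian geometry, {\tt arXiv:2607.21423}.

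\bibitem{CP26} Che, M., Perales, R., Convergence of timed-metric spaces and causality, {\tt arXiv:2604.22362}.

\bibitem{CPS25} Che, M., Perales, R., Sormani, C., Gromov's compactness theorem for the intrinsic timed-Hausdorff distance, {\tt arXiv:2510.13069}.

\bibitem{Gal} Galloway, G.\,J., A note on null distance and causality encoding, {\tt arXiv:2306.17128}.

\bibitem{GGM26} Gigli, N., Graf, M., McCann, R.\,J., Ohanyan, A., Woolgar, E., Zanardini, M., Almost-splitting of spacetimes under timelike sectional curvature bounds, {\tt arXiv:2610.10051}.

\bibitem{H82} Harris, S.\,G., A triangle comparison theorem for Lorentz manifolds, \emph{Indiana Univ.\ Math.\ J.} 31 (1982), 289--308.

\bibitem{Ket26} Ketterer, C., Convergence of Lorentzian spaces and curvature bounds for generalized cones, {\tt arXiv:2605.11271}.

\bibitem{KS18} Kunzinger, M., S\"amann, C., Lorentzian length spaces, \emph{Ann.\ Global Anal.\ Geom.} 54 (2018), 399--447.

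\bibitem{KS21} Kunzinger, M., Steinbauer, R., Null distance and convergence of Lorentzian length spaces, \emph{Ann.\ Henri Poincar\'e} 23 (2022). Numbering refers to the arXiv version of June 2021.

\bibitem{MS24} Minguzzi, E., Suhr, S., Lorentzian metric spaces and their Gromov-Hausdorff convergence, \emph{Lett.\ Math.\ Phys.} 114 (2024).

\bibitem{MoS25} Mondino, A., S\"amann, C., Lorentzian Gromov-Hausdorff convergence and pre-compactness, preprint, 2025.

\bibitem{PZ26} Prados-Abad, M., Zoghlami, O., Null distance on cosmological spacetimes and monotone convergence, {\tt arXiv:2607.20063}.

\bibitem{SS23} Sakovich, A., Sormani, C., The null distance encodes causality, \emph{J.\ Math.\ Phys.} 64 (2023), {\tt arXiv:2208.01975}.

\bibitem{SS24} Sakovich, A., Sormani, C., Introducing various notions of distances between space-times, {\tt arXiv:2410.16800}.

\bibitem{SV16} Sormani, C., Vega, C., Null distance on a spacetime, \emph{Classical Quantum Gravity} 33 (2016), 085001.

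\bibitem{Syn60} Synge, J.\,L., \emph{Relativity: The General Theory}, North-Holland, 1960.

\end{thebibliography}
\end{document}
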